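\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\begin{document}

\begin{center}
{\bf\LARGE Spectra of Finite Chains with General\\[2mm] Quantum Affine Symmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider open chains invariant under $U_q(\hat{\mathfrak g})$, where $\mathfrak g$ is any simple Lie algebra. For an arbitrary unitary representation on each site we find all invariant Hamiltonians, of any range. They correspond one to one to the charge-conserving Hamiltonians of a smaller chain made of highest-weight states. The two chains have the same energy levels, and we give the wave functions and the degeneracies. The main step is to prove that tensor products of irreducible unitary representations of $U_q(\hat{\mathfrak g})$ are always irreducible. For Hermitian Hamiltonians the reduction extends to complex $q$ and to resonant spectral parameters, provided each irreducible constituent of a site has an irreducible tensor square, as is always the case for $sl(2)$. Finally, we construct a non-unitary chain with an irreducible representation on each site whose commutant is the Temperley--Lieb algebra and whose spectrum is that of the isotropic Heisenberg chain.
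\end{abstract}

\section{Introduction}

Starting from an extended Hubbard model at infinite repulsion, Alcaraz, Arnaudon, Rittenberg and Scheunert \cite{AARS} arrived at the $N$-state chain
\begin{equation}\label{AARS}
H=\sum_{j=1}^{L-1}\Big[-\sum_{m=1}^{N-1}\big(E^{0m}_jE^{m0}_{j+1}+E^{m0}_jE^{0m}_{j+1}\big)
+c_1n_jn_{j+1}+c_2n_j+c_3n_{j+1}+c_4\Big],
\end{equation}
where the $E^{mn}$ are matrix units and $n=1-E^{00}$. They showed that $H$ has the same levels as its restriction to the states $0$ and $1$, which is an XXZ chain in a field. The degeneracies come from a $U_q(\widehat{sl(N-1)})$ symmetry, each site carrying the trivial plus the vector representation. They also found all invariant two-site Hamiltonians when a site consists of singlets and one $sl(2)$ doublet.

Many chains with a similar reduction are now known. They include the multiplicity models of Ref.~\cite{Maa} and the paraparticle chains of Refs.~\cite{WH,SS}. In Ref.~\cite{Poz} two species are exchanged by an arbitrary unitary gate, and the open chain still has the Heisenberg spectrum. Unitary involutive solutions of the Yang--Baxter equation are classified up to equivalence in Ref.~\cite{LPW}, and large degeneracies are related to commutant algebras in Ref.~\cite{MM}. In these works the form of the interaction is given at the outset.

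Our aim is to show that the symmetry alone forces the reduction. Let $\U=U_q(\hat{\mathfrak g})$ be an untwisted quantum affine algebra, with $q\in\C^\times$ not a root of unity. On each site we put an orthogonal sum
\begin{equation}\label{W}
W=V_1\oplus\cdots\oplus V_n
\end{equation}
of finite-dimensional irreducible modules, repetitions being allowed. The space $W^{\ot L}$ has the product scalar product, and $\U$ acts on it through the iterated coproduct. An operator commuting with this action is called \emph{invariant}. An operator has \emph{range} $r$ if it is a sum of terms acting on at most $r$ consecutive sites.

Let $v_\alpha\in V_\alpha$ be a highest-weight vector of norm one and let $M$ be the span of $v_1,\dots,v_n$. We call $M^{\ot L}$ the \emph{reduced chain}. For a word $w=(w_1,\dots,w_L)$ we put
\begin{equation}
V_w=V_{w_1}\ot\cdots\ot V_{w_L},\qquad v_w=v_{w_1}\ot\cdots\ot v_{w_L}.
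\end{equation}
If $\nu_{i,a}(\alpha)$ is the multiplicity of $a$ as a root of the $i$th Drinfeld polynomial of $V_\alpha$, we define additive \emph{charges} on the reduced chain by
\begin{equation}\label{Q}
Q_{i,a}\,v_w=\sum_{j=1}^L\nu_{i,a}(w_j)\,v_w .
\end{equation}
Only finitely many of them are non-zero. Our main result is the following.

\medskip\noindent
{\bf Theorem 1.} {\it Let $q>0$, $q\ne1$, and let $W$ be any unitary module.
\begin{itemize}
\item[a)] Every $V_w$ is irreducible.
\item[b)] Every invariant operator $H$ preserves $M^{\ot L}$. The restriction $H\mapsto H^{\rm red}$ is a $*$-isomorphism from the algebra of invariant operators onto the algebra of operators on $M^{\ot L}$ commuting with the charges. It preserves the range in both directions.
\item[c)] There is a unitary equivalence
\begin{equation}\label{main}
H\simeq\bigoplus_c H^{\rm red}_c\ot 1_{d_c},\qquad d_c=\prod_{j=1}^L\dim V_{w_j}\quad(w\in c),
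\end{equation}
where $c$ runs over the charge sectors. In particular $H$ and $H^{\rm red}$ have the same energy levels.
\end{itemize}}

Without unitarity the $V_w$ can be reducible, and need not be completely reducible. Nevertheless the reduction survives for Hermitian Hamiltonians. An irreducible module $V$ is called \emph{real} if $V\ot V$ is irreducible. All irreducible modules are real for $\mathfrak g=sl(2)$ \cite{CP}, and so are the Kirillov--Reshetikhin modules for any $\mathfrak g$ \cite{Chari}.

\medskip\noindent
{\bf Theorem 2.} {\it Let $q\in\C^\times$ not be a root of unity. Let the $V_\alpha$ be real, with arbitrary spectral parameters and arbitrary positive definite scalar products. Then every Hermitian invariant $H$ preserves $M^{\ot L}$ and satisfies Eq.~\eqref{main}, where now two words lie in the same sector when their modules are related by a unitary intertwiner.}
\medskip

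Leclerc \cite{Lec} discovered that not all irreducible modules are real. His example leads to a different kind of chain, whose reduced model has a non-abelian symmetry.

\medskip\noindent
{\bf Theorem 3.} {\it Let $V$ be Leclerc's $1995$-dimensional irreducible module of $U_q(\widehat{sl(5)})$. For every $L$ the module $V^{\ot L}$ is completely reducible. Its invariant operators form an algebra isomorphic to that of the $SU(2)$-invariant operators on $(\C^2)^{\ot L}$, and the Heisenberg Hamiltonian corresponds to a nearest-neighbour Hamiltonian on $V^{\ot L}$.}
\medskip

Let us compare these statements with what is known about tensor products. There are irreducibility criteria for special families of modules \cite{CP,Chari,MTZ}, and the general problem reduces to that of two factors \cite{Her}. The theorem of Ref.~\cite{KKKO} on simple heads and socles assumes that one factor is real, and deciding which modules are real is itself a difficult problem (see Ref.~\cite{Sak} for recent progress). The new point in Theorem 1a) is that unitarity implies reality, for every $\mathfrak g$. For $\mathfrak g=sl(n)$, Theorem 1a) is the counterpart of Bernstein's theorem on unitary parabolic induction for $p$-adic general linear groups \cite{Ber}. We do not use that theorem, and we know of no earlier version for general $\mathfrak g$.

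In Sec.~2 we collect the standard facts that we need. In Sec.~3 we compute the $R$-matrix of a unitary module at equal spectral parameters. Theorems 1 and 2 are proved in Sec.~4, where the wave functions are also constructed, and Sec.~5 contains examples. Theorem 3 is proved in Sec.~6 and Appendix A. We conclude in Sec.~7.

\section{Representations and $R$-matrices of $U_q(\hat{\mathfrak g})$}

The algebra $\U$ has Chevalley generators $e_i,f_i,K_i^{\pm1}$ ($0\le i\le\operatorname{rank}\mathfrak g$) and the coproduct
\begin{equation}\label{cop}
\Delta e_i=e_i\ot1+K_i\ot e_i,\quad
\Delta f_i=f_i\ot K_i^{-1}+1\ot f_i,\quad
\Delta K_i=K_i\ot K_i .
\end{equation}
All modules are finite-dimensional and of type 1. For $q>0$, a module with a positive definite scalar product is \emph{unitary} if
\begin{equation}\label{star}
K_i^\dagger=K_i,\qquad e_i^\dagger=K_if_i\qquad\text{for all } i.
\end{equation}
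In terms of the symmetric generators used in Ref.~\cite{AARS}, the second condition says that the raising and lowering generators are adjoint to each other. A unitary module is an orthogonal sum of irreducible ones. Tensor products of unitary modules are unitary, and the adjoint of an intertwiner between unitary modules is an intertwiner.

We write $X(z)$ for the module obtained from $X$ by $e_0\to ze_0$, $f_0\to z^{-1}f_0$. If $X$ is unitary and $|z|=1$, then $X(z)$ is unitary. We shall use the following known facts.

\begin{itemize}
\item[(F1)] The highest weight space of an irreducible module $X$, with respect to $U_q(\mathfrak g)$, is a line $\C v_X$. Irreducible modules are classified by their Drinfeld polynomials. If a tensor product is irreducible, its Drinfeld polynomials are the products of those of its factors \cite{CP}.

\item[(F2)] Let $X,Y$ be irreducible. For all but finitely many $z$ the module $X(z)\ot Y$ is irreducible, and there is a unique isomorphism
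\[
R_{XY}(z):X(z)\ot Y\to Y\ot X(z),\qquad v_X\ot v_Y\mapsto v_Y\ot v_X .
\]
It is rational in $z$ and satisfies \cite{Rmat}
\begin{equation}\label{inv}
R_{YX}(z^{-1})\,R_{XY}(z)=1 .
\end{equation}

\item[(F3)] If $X,Y$ are tensor products of irreducible modules, let $R_{XY}(z)$ be the product of the above matrices that carries each factor of $X$ through each factor of $Y$. Up to the flip and a scalar series, it is the action of the universal $R$-matrix \cite{Rmat}. Therefore
\begin{equation}\label{nat}
R_{XY}(z)\,(1\ot p)=(p\ot1)\,R_{XY}(z)
\end{equation}
for every invariant operator $p$ on $Y$. For the same reason, wherever $R_{XY}(z)$ is defined and invertible,
\begin{equation}\label{sub}
R_{XY}(z)\,(X'\ot Y')=Y'\ot X'
\end{equation}
for all submodules $X'\subset X$ and $Y'\subset Y$.

\item[(F4)] The Grothendieck ring of $\U$-modules is a commutative polynomial ring over $\mathbb Z$ \cite{FR}. This is needed only in Appendix A.
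\end{itemize}

We call an irreducible module $V$ \emph{regular} if
\begin{equation}\label{reg}
\lim_{z\to1}R_{VV}(z)=1 .
\end{equation}
Real modules are regular. Indeed, if $R_{VV}$ had a pole at $z=1$, its leading Laurent coefficient would be a non-zero invariant operator on $V\ot V$ annihilating $v_V\ot v_V$, which contradicts Schur's lemma. Hence $R_{VV}(1)$ exists. It is a scalar, and it fixes $v_V\ot v_V$.

\section{The $R$-matrix of a unitary representation}

In this section $q>0$, $q\neq1$. We show that \emph{every irreducible unitary module is regular}.

Let $X,Y$ be irreducible and unitary. For all but finitely many $z$ on the unit circle, $R_{XY}(z)^\dagger R_{XY}(z)$ is an invariant operator on an irreducible module, and hence a scalar. The normalization in (F2) makes this scalar equal to $1$. Thus the rational function $R_{XY}$ is bounded on the circle, so it has no pole at $z=1$, and $R_{XY}(1)$ is a unitary intertwiner.

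Now take $X=Y=V$ and put $\sigma=R_{VV}(1)$. From Eq.~\eqref{inv}, and from Eq.~\eqref{nat} with $Y=V\ot V$ and $p=\sigma$, we get
\begin{equation}\label{braid}
\sigma^2=1,\qquad \sigma_{12}\sigma_{23}\sigma_{12}=\sigma_{23}\sigma_{12}\sigma_{23}.
\end{equation}
Being unitary, $\sigma$ is also Hermitian. We have to prove that $\sigma=1$.

Choose a real linear form $\theta$ on the weights. Let $\rho$ be the density matrix on $V$ that is proportional to $e^{\theta(\mu)}$ on the space of weight $\mu$, with $\tr\rho=1$. Since $\sigma$ conserves the total weight, it commutes with $\rho\ot\rho$. Consider the partial trace
\begin{equation}
\gamma=\tr_2(\rho_2\,\sigma_{12}).
\end{equation}
This is a Hermitian operator on $V$ which commutes with the $K_i$. We first show that
\begin{equation}\label{move}
\sigma\,(1\ot\gamma)\,\sigma=\gamma\ot1 .
\end{equation}
For $\theta=0$ this property of unitary solutions of the Yang--Baxter equation is known from Ref.~\cite{LPW}. We need it for all $\theta$.

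Call the left-hand side $\tilde\gamma$. By Eq.~\eqref{braid},
\begin{align}
\tr_2(\rho_2\tilde\gamma)&=\tr_{23}(\rho_2\rho_3\,\sigma_{12}\sigma_{23}\sigma_{12})
=\tr_{23}(\rho_2\rho_3\,\sigma_{23}\sigma_{12}\sigma_{23})\nonumber\\
&=\tr_{23}(\rho_2\rho_3\,\sigma_{12})=\gamma . \label{ptr}
\end{align}
In the third step we used the cyclicity of $\tr_{23}$ for operators on sites 2 and 3, together with $\sigma_{23}\rho_2\rho_3\sigma_{23}=\rho_2\rho_3$. Write $\langle x\rangle=\tr\big((\rho\ot\rho)x\big)$ and $\gamma_1=\gamma\ot1$. Because $\sigma$ commutes with $\rho\ot\rho$, we have
\[
\langle\tilde\gamma^2\rangle=\langle\gamma_1^2\rangle=\tr(\rho\gamma^2).
\]
By Eq.~\eqref{ptr}, $\langle\gamma_1\tilde\gamma\rangle$ and $\langle\tilde\gamma\gamma_1\rangle$ have this value too. Hence $\langle(\tilde\gamma-\gamma_1)^2\rangle=0$. Since $\tilde\gamma-\gamma_1$ is Hermitian and $\rho$ is strictly positive, Eq.~\eqref{move} follows.

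We now use the fact that the coproduct treats the two sites differently. Take the commutator of $\Delta e_i$ with both sides of Eq.~\eqref{move}. With $b_i=[e_i,\gamma]$ we find
\begin{equation}
\sigma\,(K_i\ot b_i)\,\sigma=b_i\ot1 .
\end{equation}
Since $\sigma$ is unitary, the operator norms satisfy
\begin{equation}\label{norm}
\|K_i\|\,\|b_i\|=\|b_i\| .
\end{equation}
The eigenvalues of $K_i$ are positive. They come in inverse pairs, because $e_i,f_i,K_i^{\pm1}$ generate a quantum $sl(2)$. So either $\|K_i\|>1$ or $K_i=1$. In the first case Eq.~\eqref{norm} gives $b_i=0$. In the second case $e_i$ vanishes on $V$, because conjugation by $K_i$ multiplies it by a non-zero power of $q$, and again $b_i=0$.

Thus $\gamma$ commutes with all the $e_i$ and $K_i$. Being Hermitian, it also commutes with the $f_i$, by Eq.~\eqref{star}. By Schur's lemma $\gamma$ is a scalar, for every $\theta$.

The functions $\theta\mapsto e^{\theta(\mu)}$ are linearly independent. Hence the projector onto the unit vector $v=v_V$ is a linear combination of the matrices $\rho$, and $\tr_2\big((1\ot|v\rangle\langle v|)\,\sigma\big)$ is a scalar as well. Its expectation value in $v$ is $1$. This means that
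\begin{equation}
\langle x\ot v,\;\sigma(x\ot v)\rangle=\|x\|^2\qquad(x\in V),
\end{equation}
so the unitary operator $\sigma$ fixes every vector $x\ot v$.

Let $F$ be the submodule of vectors fixed by $\sigma$, and consider the space of those $y\in V$ for which $V\ot y\subset F$. By Eq.~\eqref{cop} this space is stable under $K_i^{\pm1}$, and then also under $e_i$ and $f_i$. It contains $v$, so it is all of $V$. Hence $\sigma=1$, as claimed.

\section{Energy levels and wave functions of the invariant chains}

By Secs.~2 and 3, the $V_\alpha$ are regular under the hypotheses of either Theorem 1 or Theorem 2. For the moment we assume nothing else. The basic step is the following.

\medskip\noindent
{\bf Lemma.} {\it Let $A$ be a tensor product of irreducible modules and let $B$ be regular, each with an arbitrary scalar product. A Hermitian invariant operator $p$ on $A\ot B$ has the form $p'\ot1$, with $p'$ Hermitian and invariant.}
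\medskip

To prove it we carry an auxiliary copy of $B$ through $A\ot B$, a device used in Ref.~\cite{KKKO}. We have $R_{B,A\ot B}=(1\ot R_{BB})(R_{BA}\ot1)$, so Eq.~\eqref{nat} becomes
\begin{equation}
(R_{BA}\ot1)(1\ot p)(R_{BA}\ot1)^{-1}=(1\ot R_{BB})^{-1}(p\ot1)(1\ot R_{BB}).
\end{equation}
For $z\to1$ the right-hand side tends to $p\ot1$. Write $p=\sum p_{mn}\ot E^{mn}$ in an orthonormal basis of $B$, so that $p_{mn}^\dagger=p_{nm}$. Comparing the coefficients of $E^{mn}$ in the last tensor factor gives
\begin{equation}
\lim_{z\to1}R_{BA}(z)\,(1\ot p_{mn})\,R_{BA}(z)^{-1}=\delta_{mn}\,p .
\end{equation}
The matrix $R_{BA}(z)$ may be singular at $z=1$, but it drops out of traces. Let $x$ be one of the operators $p_{mn}$ or $p_{mm}-p_{nn}$, with $m\ne n$. The conjugates of $1\ot x$ and of $1\ot x^\dagger$ both tend to zero. Therefore
\begin{equation}
\dim B\cdot\tr(x^\dagger x)=\tr\big[R_{BA}(z)(1\ot x^\dagger x)R_{BA}(z)^{-1}\big]\longrightarrow0 .
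\end{equation}
The left-hand side does not depend on $z$, so $x=0$. Hence $p=p'\ot1$. By Eq.~\eqref{cop}, $p'$ commutes with $K_i$, and then with $e_i$ and $f_i$. This proves the Lemma.

Applying it site by site, starting from the right, we see that
\begin{equation}\label{scalar}
\text{every Hermitian invariant operator on $V_w$ is a scalar.}
\end{equation}

Let $\mathcal C$ be the algebra of operators $T$ on $W^{\ot L}$ such that both $T$ and $T^\dagger$ are invariant. It contains the orthogonal projectors onto the $V_w$, and therefore each block $T_{w'w}:V_w\to V_{w'}$ of each of its elements. By \eqref{scalar}, the diagonal blocks are scalars, and so are $T_{w'w}^\dagger T_{w'w}$ and $T_{w'w}T_{w'w}^\dagger$. Every non-zero block is thus a multiple of a unitary intertwiner.

Write $w\sim w'$ if there is a unitary intertwiner $V_w\to V_{w'}$. The ratio of two such maps is a diagonal block in $\mathcal C$, so the intertwiner is unique up to a phase. It maps the highest weight space $\C v_w$ onto $\C v_{w'}$. We denote by $J_{w'w}$ the one that sends $v_w$ to $v_{w'}$. Uniqueness gives
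\begin{equation}\label{J}
J_{w''w'}J_{w'w}=J_{w''w},\qquad J_{w'w}^\dagger=J_{ww'} .
\end{equation}
We have shown that the elements of $\mathcal C$ are exactly the operators
\begin{equation}\label{general}
H=\sum_{w'\sim w}h_{w'w}\,J_{w'w},\qquad h_{w'w}\in\C .
\end{equation}
Such an operator preserves $M^{\ot L}$, and $h$ is the matrix of $H^{\rm red}$ in the basis $v_w$.

The wave functions follow at once. Fix an equivalence class $c$ and a word $u\in c$. By Eq.~\eqref{J}, the map $v_w\ot\xi\mapsto J_{wu}\xi$ ($w\in c$, $\xi\in V_u$) is unitary onto $\bigoplus_{w\in c}V_w$ and transforms $H_c^{\rm red}\ot1$ into $H$. Thus an eigenvector $\sum_{w\in c}\psi(w)v_w$ of the reduced chain gives the $d_c$-dimensional space of eigenvectors
\begin{equation}\label{wave}
\Psi_\xi=\sum_{w\in c}\psi(w)\,J_{wu}\,\xi ,\qquad \xi\in V_u ,
\end{equation}
with the same energy. This proves Eq.~\eqref{main} for all $H\in\mathcal C$, and with it Theorem 2.

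Suppose now that $W$ is unitary. Then $\mathcal C$ contains all invariant operators. The orthogonal projector onto a submodule of $V_w$ is invariant, so $V_w$ is irreducible by \eqref{scalar}. An isomorphism between irreducible unitary modules is a multiple of a unitary one. By (F1), we conclude that $w\sim w'$ if and only if $v_w$ and $v_{w'}$ have the same charges \eqref{Q}. This proves Theorem 1, except for the statement on the range.

The projector onto $M^{\ot L}$ is a product of one-site projectors. Compressing each term of $H$ with it shows that $H^{\rm red}$ has range $r$ if $H$ has.

Conversely, let $H^{\rm red}$ have range $r$. We average each of its terms over the compact group generated by the charges. This group acts site by site, so the supports do not grow, and the sum is unchanged. Each averaged term conserves the charges of its own $r$ sites, and is therefore the restriction of an invariant operator on $W^{\ot r}$. Extended by the identity, these operators are invariant on $W^{\ot L}$. Their sum has the same restriction as $H$, so it equals $H$. The proof of Theorem 1 is complete.

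We add two observations on the unitary case.
\begin{itemize}
\item[a)] An invariant Hamiltonian of range $r$ can always be written as a sum of terms of range $r$ that are separately invariant.
\item[b)] If $w$ is a permutation of $u$, then $J_{wu}$ is the product of the two-site unitaries $R_{V_\alpha V_\beta}(1)$ along any sequence of neighbour exchanges leading from $u$ to $w$. Indeed, this product is an intertwiner sending $v_u$ to $v_w$. In all cases $J_{wu}(a\,v_u)=a\,v_w$ for $a\in\U$.
\end{itemize}

\section{Examples of invariant Hamiltonians}

In Cases 1--4 the modules are unitary. We denote by $D$ the doublet of $U_q(\widehat{sl(2)})$ used in Ref.~\cite{AARS}, which is unitary for $q>0$.

\medskip\noindent{\it Case 1: an irreducible site.}
The reduced chain has one state, so the only invariant operators are the constants. This holds for every $\mathfrak g$, every $L$ and every range.

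\medskip\noindent{\it Case 2: vacancies and one multiplet.}
Let $W=\C\oplus V$, with $V$ irreducible of dimension $d>1$. The invariant Hamiltonians correspond to all spin $\frac12$ Hamiltonians that conserve the magnetization. The maps $J_{w'w}$ move the vacancies and keep the sequence of the other states. Each reduced eigenstate with $r$ particles gives $d^{\,r}$ eigenstates. Taking the vector representation of $sl(N-1)$ and the XXZ chain, we recover the result of Ref.~\cite{AARS} for the Hamiltonian \eqref{AARS}. With $k$ singlets, one doublet and $L=2$, the sectors have dimensions $k^2$, $2k$ and $1$. This gives the $k^4+4k^2+1$ couplings in Eq.~(5.16) of that paper.

\medskip\noindent{\it Case 3: two multiplets.}
Let $W=V\oplus V'$, with $V$ and $V'$ irreducible and inequivalent. The reduced chains are the same as in Case 2, with the hopping now performed by $R_{VV'}(1)$ and its inverse. The degeneracies are $(\dim V)^{L-r}(\dim V')^r$. At the isotropic point one obtains gates of the type studied in Ref.~\cite{Poz}. Theorem 1 shows that the symmetry allows no other way of exchanging the two species and no internal dynamics within either of them.

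\medskip\noindent{\it Case 4: arbitrary abelian charges.}
Consider any $n$-state chain with $k$ conserved additive charges, the state $\alpha$ carrying integer charges $\nu_1(\alpha),\dots,\nu_k(\alpha)$. After a shift these are non-negative. Choose distinct phases $z_1,\dots,z_k$ and put
\begin{equation}
V_\alpha=D(z_1)^{\ot\nu_1(\alpha)}\ot\cdots\ot D(z_k)^{\ot\nu_k(\alpha)} .
\end{equation}
These modules are unitary and irreducible, and the charges \eqref{Q} are the given ones. So every chain with an on-site $U(1)^k$ symmetry is the reduction of a $U_q(\widehat{sl(2)})$-invariant chain of the same range. In particular, the symmetry imposes no condition on $H^{\rm red}$ beyond charge conservation, and does not require it to be integrable.

For instance, after a Jordan--Wigner transformation, the extended Hubbard model of Ref.~\cite{AARS} at \emph{finite} repulsion is the reduction of a nearest-neighbour chain with nine states per site,
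\begin{equation}
W=\C\oplus D\oplus D(-1)\oplus\big(D\ot D(-1)\big).
\end{equation}
Each eigenstate with $r$ electrons is repeated $2^r$ times.

\medskip\noindent{\it Case 5: resonant spectral parameters.}
Let $W=\C\oplus D\oplus D(q^2)$. The module $D\ot D(q^2)$ has a trivial composition factor, and there are invariant two-site operators that create or annihilate a pair of doublets. Theorem 1b) therefore fails, but Theorem 2 applies. Since equivalent words have modules of equal dimension, every Hermitian invariant Hamiltonian conserves the number of vacancies, whatever its range. It has the levels of its three-state restriction.

\section{A chain with an irreducible site and the spectrum of the Heisenberg model}

We now show that Case 1 changes completely for a module that is not real. Let $\mathfrak g=sl(5)$, with $q$ not a root of unity. Let $V$ be the irreducible module whose Drinfeld polynomials are, in the conventions of Ref.~\cite{Lec},
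\begin{equation}
P_1=P_3=u-q^{-6},\qquad P_2=(u-q^{-3})(u-q^{-9}),\qquad P_4=1 .
\end{equation}
We use two known facts.
\begin{itemize}
\item[(L1)] One has $\dim V=1995$, and $V\ot V$ has exactly two composition factors. One contains the highest weight and has dimension $3\,972\,675$. The other, which we call $Z$, has dimension $7350$ (Ref.~\cite{Lec}, Sec.~4.3).
\item[(L2)] The module $V\ot Z$ is irreducible. Indeed, $V$ and $Z$ come from vectors of the dual canonical basis of type $A_5$, the second of which is $q$-central (Ref.~\cite{Lec}, Remark 2 and Sec.~4). The product of a basis vector with a $q$-central basis vector is again a basis vector, up to a power of $q$ \cite{Cal}. It therefore describes an irreducible module of the affine Hecke algebra. The Schur--Weyl functor sends this module to $V\ot Z$, and it sends irreducible modules to irreducible modules or to zero \cite{SW}.
\end{itemize}

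First, $R_{VV}$ has no pole at $z=1$. Otherwise its leading coefficient would be a non-zero invariant operator $r$, with $r^2=0$ by Eq.~\eqref{inv}. Then $(V\ot V)/\ker r$ would be isomorphic to a non-zero submodule of $\ker r$. Some composition factor would occur twice, contrary to (L1). Thus $\sigma=R_{VV}(1)$ exists, and it satisfies Eq.~\eqref{braid}.

Second, $\sigma\ne1$. Otherwise Eq.~\eqref{sub} would give $X\ot V^{\ot2}=V^{\ot2}\ot X$ for every submodule $X\subset V^{\ot2}$. This forces $X=0$ or $X=V^{\ot 2}$, again contrary to (L1). Since $\sigma$ fixes the highest-weight vector, both of its eigenspaces are non-zero. We identify $Z$ with the eigenspace $\sigma=-1$.

The operators $\sigma_{j,j+1}$ define an action of the symmetric group $\mathfrak S_L$ commuting with $\U$. Denoting its irreducible representations by $G_\lambda$, we have
\begin{equation}\label{schur}
V^{\ot L}=\bigoplus_\lambda G_\lambda\ot S_\lambda,\qquad S_\lambda=\Hom_{\mathfrak S_L}(G_\lambda,V^{\ot L}).
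\end{equation}
By Frobenius reciprocity, tensor products of the $\U$-modules $S_\lambda$ decompose according to the Littlewood--Richardson rule. In particular $V\ot Z\cong S_{(2,1)}\oplus S_{(1,1,1)}$, and by (L2) one summand is zero. If it were $S_{(2,1)}$, we would have $\sigma\ot1=1\ot\sigma$, and $\sigma$ would be a scalar. Hence $S_{(1,1,1)}=0$, and only partitions with at most two rows occur in Eq.~\eqref{schur}. Equivalently, the projector $p=(1-\sigma)/2$ onto $Z$ obeys the Temperley--Lieb relations
\begin{equation}\label{TL}
p_{12}p_{23}p_{12}=\tfrac14p_{12},\qquad p_{23}p_{12}p_{23}=\tfrac14p_{23}.
\end{equation}

Write $S_{k,j}$ for $S_{(k+j,j)}$ and $S_k$ for $S_{k,0}$, and put $S_{-1,j}=0$. The Littlewood--Richardson rule now gives
\begin{equation}\label{pieri}
S_{k,j}\cong S_k\ot Z^{\ot j},\qquad S_{k,j}\ot V\cong S_{k+1,j}\oplus S_{k-1,j+1}.
\end{equation}
In the Grothendieck ring this reads
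\begin{equation}\label{gen}
\sum_{k\ge0}[S_k]\,t^k=\frac1{1-[V]\,t+[Z]\,t^2}.
\end{equation}
A generating function of this form was proposed in Ref.~\cite{ALS} for the related canonical basis elements of the Grassmannian $Gr(4,8)$.

In Appendix A we prove that the modules $S_{L-2j,j}$ are irreducible and pairwise inequivalent. By Eq.~\eqref{schur}, $V^{\ot L}$ is then completely reducible, and its invariant operators form the algebra $\bigoplus_\lambda\operatorname{End}G_\lambda$, the sum running over the partitions of $L$ with at most two rows. By classical Schur--Weyl duality this is also the commutant of $SU(2)$ on $(\C^2)^{\ot L}$. The isomorphism takes $\sigma_{j,j+1}$ to the permutation of the spins $j$ and $j+1$. This proves Theorem 3.

In particular, the invariant Hamiltonian
\begin{equation}\label{XXX}
H=\sum_{j=1}^{L-1}\sigma_{j,j+1}
\end{equation}
is diagonalizable and has exactly the levels of the open isotropic Heisenberg chain. Each multiplet of spin $s$ is replaced by one irreducible $\U$-module, of dimension $7350^{L/2-s}\,\delta_{2s}$, where
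\begin{equation}
\delta_0=1,\qquad \delta_1=1995,\qquad \delta_{k+1}=1995\,\delta_k-7350\,\delta_{k-1}.
\end{equation}
By Theorem 1a), $V$ cannot be made unitary. The Hamiltonian \eqref{XXX} is Hermitian for any scalar product averaged over $\mathfrak S_L$, but we do not claim this for a product scalar product.

\section{Conclusions}

The coincidence of spectra found in Ref.~\cite{AARS} holds for every finite chain on which $U_q(\hat{\mathfrak g})$ acts unitarily through the coproduct. The invariant Hamiltonians are those of Eq.~\eqref{general}. Their levels are those of the chain of highest-weight states, and their wave functions are given by Eq.~\eqref{wave}. Conversely, every chain with additive abelian charges arises as such a reduction. Along the way we proved that irreducible unitary modules are real and have irreducible tensor products.

For real constituents, Hermiticity of the Hamiltonian can replace unitarity of the symmetry. This covers all orthogonal sums of irreducible $U_q(\widehat{sl(2)})$-modules. Leclerc's module shows that outside these hypotheses even an irreducible site can carry a non-trivial invariant dynamics. We have not decided whether the reality assumption in Theorem 2 can be dropped, and we have not treated roots of unity.

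\appendix
\section{Irreducibility of the modules $S_{k,j}$}

We keep the notation of Sec.~6. If $X$ and $Y$ are subquotients of tensor powers of $V$, Eq.~\eqref{sub} at $z=1$ provides an isomorphism $c_{XY}:X\ot Y\to Y\ot X$. It is induced by the element of the symmetric group that exchanges the two blocks of sites.

\medskip\noindent{\it Step 1: tensoring with $Z$.}
Let $X\subset V^{\ot n}$ be an irreducible submodule. We show that $X\ot Z$ is irreducible, following the method of Ref.~\cite{KKKO}. The subspace $Z\ot Z\subset V^{\ot4}$ lies in the isotypic component of $G_{(2,2)}$, where the permutation $(13)(24)$ acts trivially. Hence $c_{ZZ}=1$ and $c_{X\ot Z,Z}=c_{XZ}\ot1$.

For a submodule $Y\subset X\ot Z$, Eq.~\eqref{sub} now gives $Z\ot Y=c_{XZ}(Y)\ot Z$. Thus $Y$ is stable under all linear operators on its factor $Z$, which means that $Y=X'\ot Z$ for a subspace $X'\subset X$. By Eq.~\eqref{cop}, $X'$ is a submodule, so $X'=0$ or $X'=X$. In view of Eq.~\eqref{pieri}, all the $S_{k,j}$ are irreducible as soon as $S_k$ is.

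\medskip\noindent{\it Step 2: two formal roots.}
Let $\mathcal K$ be the Grothendieck ring and $\mathcal F$ its field of fractions. Let $x,y$ be the roots of $T^2-[V]T+[Z]$ in an algebraic closure of $\mathcal F$.

These roots do not lie in $\mathcal F$. By (F4), $\mathcal K$ is integrally closed, so they would otherwise lie in $\mathcal K$. Taking dimensions, $T^2-1995\,T+7350$ would have two integer roots, whereas it changes sign between $3$ and $4$. Consequently an automorphism over $\mathcal F$ exchanges $x$ and $y$.

Moreover, $x/y$ is transcendental over $\mathbb Q$. Otherwise $[V]^2/[Z]=2+x/y+y/x$ would be algebraic over $\mathbb Q$, and hence rational by (F4). This contradicts (L1). For fixed $k$, the elements
\begin{equation}
m_j=x^{k-j}y^j\qquad(0\le j\le k)
\end{equation}
are therefore linearly independent over $\mathbb Q$. By Eq.~\eqref{pieri}, $[S_\lambda]$ is the Schur polynomial $s_\lambda(x,y)$, that is,
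\begin{equation}\label{class}
[S_{k-2j,j}]=m_j+m_{j+1}+\cdots+m_{k-j}\qquad(0\le 2j\le k).
\end{equation}
In particular these modules are non-zero and pairwise inequivalent.

\medskip\noindent{\it Step 3: exterior powers.}
For a subquotient $X$ of $V^{\ot k}$, the map $c_{XX}$ generates an action of $\mathfrak S_n$ on $X^{\ot n}$. Let $\Lambda^nX$ be its antisymmetric part, and put $\lambda_t(X)=\sum_n[\Lambda^nX]\,t^n$. If $X'\subset X$ is a submodule and $X''=X/X'$, then
\begin{equation}\label{mult}
\lambda_t(X)=\lambda_t(X')\,\lambda_t(X'').
\end{equation}
The argument is the usual one for symmetric tensor categories \cite{Del}. Filter $X^{\ot n}$ by the number of factors lying in $X'$. By Eq.~\eqref{sub} the filtration is stable under $\mathfrak S_n$. Its $r$th graded piece is induced from the action of $\mathfrak S_r\times\mathfrak S_{n-r}$ on $X'^{\ot r}\ot X''^{\ot(n-r)}$, so the antisymmetric part of that piece is $\Lambda^rX'\ot\Lambda^{n-r}X''$.

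Next, $\Lambda^nS_k$ is the image in $V^{\ot nk}$ of an idempotent of the group algebra of $\mathfrak S_{nk}$. If this idempotent has rank $r_\lambda$ on $G_\lambda$, then $[\Lambda^nS_k]=\sum_\lambda r_\lambda s_\lambda(x,y)$. The same sum is the $GL(2)$ character of $\Lambda^n\operatorname{Sym}^k\C^2$. Hence
\begin{equation}\label{factor}
\lambda_t(S_k)=\prod_{j=0}^k(1+t\,m_j).
\end{equation}

\medskip\noindent{\it Step 4: $S_k$ has at most two composition factors.}
The modules $S_0=\C$ and $S_1=V$ are irreducible. Let $k\ge2$, and assume that $S_{k'}$ is irreducible for $k'<k$. By Step 1, so are all the $S_{k',j}$.

Let $X$ run over the factors of a composition series of $S_k$. Each $\lambda_t(X)$ is a polynomial with constant term $1$, because $\Lambda^nX$ is a subquotient of $\Lambda^nS_k$. By Eqs.~\eqref{mult} and \eqref{factor}, there is a partition of $\{0,\dots,k\}$ into sets $I_X$ such that
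\begin{equation}
\lambda_t(X)=\prod_{j\in I_X}(1+t\,m_j),\qquad [X]=\sum_{j\in I_X}m_j .
\end{equation}
Since $[X]$ is fixed by the exchange of $x$ and $y$, the set $I_X$ is symmetric under $j\to k-j$.

Exactly one factor has $0\in I_X$. For any other factor, Eq.~\eqref{class} shows that $[X]$ is an integer combination of the classes $[S_{k-2j,j}]$ with $j\ge1$. These are classes of irreducible modules, and such classes form a basis of $\mathcal K$. Therefore $X\cong S_{k-2j,j}$ for some $j\ge1$, and $I_X=\{j,\dots,k-j\}$ contains $\lfloor k/2\rfloor$. This can happen for at most one factor.

Thus, if $S_k$ is reducible, it has length two, and some $X=S_{k-2j,j}$ with $j\ge1$ is a submodule or a quotient of it.

\medskip\noindent{\it Step 5: neither possibility occurs.}
Consider the linear map
\begin{equation}
\Hom_\U(X,\,S_{k-1}\ot V)\to\Hom_\U(X\ot V,\,S_{k-1}\ot Z),\qquad
\phi\mapsto\tilde\phi=(1\ot p)(\phi\ot1).
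\end{equation}
It is injective, because on $X\ot V\ot V$ Eq.~\eqref{TL} gives
\begin{equation}
(1\ot1\ot p)\,(\tilde\phi\ot1)\,(1\ot p)=\tfrac14\,\phi\ot p .
\end{equation}
By Eq.~\eqref{pieri},
\[
X\ot V\cong S_{k-2j+1,j}\oplus S_{k-2j-1,j+1},\qquad S_{k-1}\ot Z\cong S_{k-1,1}.
\]
The non-zero modules $S_{k',j'}$ appearing here are irreducible by the induction hypothesis, and Step 2 tells us when two of them are equivalent. It follows that
\[
\dim\Hom_\U(X,\,S_{k-1}\ot V)\le\begin{cases}1,&j=1,\\0,&j>1.\end{cases}
\]
On the other hand $S_{k-1}\ot V\cong S_k\oplus S_{k-2,1}$, and the second summand alone attains this bound. Hence $\Hom_\U(X,S_k)=0$.

For an intertwiner $\psi:S_{k-1}\ot V\to X$, we put $\tilde\psi=(\psi\ot1)(1\ot p)$, which is determined by its restriction $S_{k-1}\ot Z\to X\ot V$. Equation \eqref{TL} gives
\[
(1\ot p)\,(\tilde\psi\ot1)\,(1\ot1\ot p)=\tfrac14\,\psi\ot p ,
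\]
and the same count yields $\Hom_\U(S_k,X)=0$. So $X$ is neither a submodule nor a quotient of $S_k$. By Step 4, $S_k$ is irreducible, which completes the induction.

\end{document}
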